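\documentclass[prd,aps,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title{Classification of the dual embeddings of self-dual models in $D=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The dual embedding method gives one gauge theory dual to the self-dual model with $U(1)$ charged bosonic matter, and it has been suggested that other zero-modes give a whole family. We determine this family for $N$ self-dual fields and scalar matter with arbitrary local Lorentz-invariant interactions, classically and to all orders in the fields. Every gauge theory with a Maxwell-Chern-Simons free limit is shown to be equivalent to a self-dual model minimally coupled to pure Chern-Simons fields. It has a self-dual partner without gauge fields if and only if one charge, read from its cubic vertex, vanishes. The duals of a given model then correspond one-to-one to the Lie brackets on $\mathbb R^N$ that preserve the Chern-Simons metric. In particular the known $U(1)$ dual is unique, a continuous family exists exactly when $N\geq3$, and Yang-Mills-Chern-Simons theory is not locally dual to any self-dual model.
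\end{abstract}
\pacs{11.15.-q, 11.10.Ef, 11.10.Kk}

\maketitle

\section{Introduction}

Two Lagrangians are dual when they describe the same physics through different fields. The standard example in three dimensions is the equivalence, found by Deser and Jackiw \cite{dj}, of the self-dual (SD) model \cite{tpn} and the Maxwell-Chern-Simons (MCS) theory \cite{djt}. More precisely, the MCS theory is the SD model together with a decoupled Chern-Simons (CS) field. The global consequences of this splitting were discussed by Armoni \cite{armoni}.

With interactions, duals have been built one class of models at a time. They are known for charged fermions \cite{gms}, charged scalars \cite{ainrw,dalmazi} and nonlinear Abelian self-couplings \cite{iw2}. For charged scalars, quantum equivalence was checked through order $e^2$ \cite{dm}. Abreu \emph{et al.} \cite{source} recovered the scalar dual with the dual embedding method (DEM), in which a zero-mode is chosen to be the gauge generator. They suggested that the freedom in this choice reveals a family of dual actions, but did not determine it.

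The non-Abelian case has been disputed. Parent actions were studied in \cite{dj,klrn}, and a relation to the Yang-Mills-Chern-Simons (YMCS) theory at weak coupling in \cite{bfms}. Duality with YMCS beyond that regime was proposed in \cite{iw,botta}. Rodrigues and Wotzasek \cite{rw} then corrected \cite{iw} and argued, from the embedding procedure, that duality and gauge invariance are in conflict. For the MCS theory with minimally coupled matter, the known SD descriptions are nonlocal \cite{gmmw} or keep an interacting gauge field \cite{armoni}. The failure of one procedure, however, does not exclude a different SD model or a different map.

Here we treat all interactions and all local maps at once, for gauge theories whose free limit consists of $N$ MCS fields and scalars. We obtain a unique normal form for these theories, a necessary and sufficient condition for an SD partner to exist, and the complete list of duals of any SD model. To our knowledge these three results are new. Our tools come from the theory of consistent deformations \cite{bh,ht,bbh}, where the pure CS case is known. The closest work on interacting MCS fields is that of Anco \cite{anco}, who constructed deformations combining Yang-Mills and Freedman-Townsend couplings.

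The paper is organized as follows. Section II sets up the formalism. In section III we analyze the free theory, derive the normal form and classify the dual pairs. In section IV we apply the results to charged bosonic matter, Abelian and non-Abelian. The last section contains the conclusions.

\section{The embedding formalism}

We work in Minkowski space with signature $(+,-,-)$ and write $(\curl v)^\mu=\epsilon^{\mu\nu\lambda}\partial_\nu v_\lambda$. A \emph{local series} is a formal sum $X=\sum_n X_n$, where $X_n$ is a homogeneous polynomial of degree $n$ in the fields and finitely many of their derivatives, with constant real coefficients. The number of derivatives may grow with $n$. We write $O(n)$ for terms of degree at least $n$.

Actions are integrals of Lorentz-invariant local series, modulo total derivatives. Parity is not imposed. A \emph{redefinition} is a covariant local substitution $\varphi\to\varphi+O(2)$. Redefinitions form a group, and actions related by one are called equivalent, $S\simeq S'$. All our spaces of polynomials are sums of finite-dimensional Lorentz representations. Hence a solvable linear equation with covariant data has a covariant solution, a fact we use without further mention.

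Let $\psi=(f^a_\mu,\phi^i)$ collect $N$ vectors and finitely many real scalars. An \emph{SD model} is any action
\begin{equation}
W=\frac12\int\psi\cdot K\psi+V[\psi],\qquad V=O(3),
\end{equation}
where
\begin{equation}
Kf^a=m_a^2f^a-m_a\curl f^a,\qquad K\phi^i=-(\Box+M_i^2)\phi^i .
\end{equation}
The $m_a$ are nonzero and of either sign, and $M_i\geq0$. Indices on masses do not count in the summation convention.

With $F^a=\curl A^a$, a \emph{gauge model} is any action
\begin{equation}\label{I}
I=\int\Big(-\frac12F^a\cdot F^a+\frac{m_a}{2}A^a\cdot F^a+\frac12\phi^iK\phi^i\Big)+O(3)
\end{equation}
that is invariant under transformations
\begin{equation}\label{zero}
\delta A^a_\mu=\partial_\mu\xi^a+O(1),\qquad \delta\phi^i=O(1).
\end{equation}
The $O(1)$ terms are arbitrary local series, linear in $\xi^a$ and its derivatives. We expand $\delta=\delta_0+\delta_1+\dots$ by degree in the fields. In the language of the DEM, every nonlinear completion of the zero-mode $\delta_0$ is allowed. Nothing is assumed about the gauge algebra.

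For an action $S$, let $E_S$ be its Euler-Lagrange expressions, and let $E_\alpha$ list them together with all their derivatives. The consequences of the field equations form the ideal $\cE(S)$ of sums $Z^\alpha E_\alpha$, with finitely many terms in each degree. We say that $I$ is \emph{dual} to $W$ if there is a local series $\Psi(A,\phi)$ such that
\begin{equation}\label{dual}
\Psi=\psi^{(1)}+O(2),\qquad \psi^{(1)}=(-F^a/m_a,\ \phi^i),\qquad E_W(\Psi)\in\cE(I).
\end{equation}
This only asks that the Deser-Jackiw map $\psi^{(1)}$ can be corrected so as to send solutions to solutions. We shall find that it forces an equivalence of actions.

The first step is to enlarge the field space. We add an auxiliary field and change variables as in \cite{dj,armoni},
\begin{equation}\label{ext}
S=I+\frac12\int m_a^2\,h^a\cdot h^a,\qquad f^a=h^a-F^a/m_a,\qquad B^a=A^a+f^a .
\end{equation}
The inverse, $A^a=B^a-f^a$ and $h^a=f^a+\curl(B^a-f^a)/m_a$, is also local. In the new variables
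\begin{equation}\label{S2}
S=\frac12\int\big(m_aB^a\cdot\curl B^a+\psi\cdot K\psi\big)+O(3),\qquad
\delta B^a=\partial\xi^a+O(1),\qquad \delta\psi=O(1).
\end{equation}
We call any gauge-invariant action of the form (\ref{S2}) an \emph{extended model}.

Every extended model is equivalent to one of the form (\ref{ext}). Indeed, an interaction containing $h$ can be written as $\int h\cdot X$ and removed by a shift of $h$, at the cost of terms of higher degree. Iteration gives (\ref{ext}), with $I$ the stationary value of $S$ in $h$. Restricting the gauge transformations to $h=0$ shows that $I$ is a gauge model.

Moreover, $S\simeq S'$ implies $I\simeq I'$. Let $(A',\phi',h')$ be the redefined fields. The equation $h'(A,\phi,h)=-h$ has linear part $2h=0$, so iteration solves it by a covariant series $h(A,\phi)=O(2)$. On this solution the auxiliary terms on the two sides cancel, as in Witt's cancellation theorem, and $I'[A',\phi']=I[A,\phi]$ remains. Thus \emph{Eq.~(\ref{ext}) is a bijection between classes of gauge models and classes of extended models.}

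The second step is to show that interactions put no new constraint on free solutions. Let $S$ be an extended model or an SD model, and let $E^0_\alpha$ be the linear part of $E_\alpha$. We write $X\approx0$ if $X=Z^\alpha E^0_\alpha$. A functional is $\approx0$ if it has such an integrand. An interaction of degree $n$ that is $\approx0$ has the form $\int Y\cdot E^0$. It is removed by $\varphi\to\varphi-Y$, which otherwise changes only degrees above $n$.

Since $\det K\neq0$, the linear relations among the $E_\alpha^0$ are spanned by the derivatives of $\partial\cdot\curl B^a=0$. These are the lowest parts of the derivatives of the Noether identities of $S$. Modulo these relations, any identity $Z^\alpha E^0_\alpha=0$ involves only linearly independent $E^0_\alpha$, which can be taken among the generators of the polynomial algebra. Then $Z^\alpha=Z^{\alpha\beta}E^0_\beta$ with $Z^{\alpha\beta}$ antisymmetric, and this is the lowest part of the identity $Z^{\alpha\beta}E_\beta E_\alpha=0$. We have obtained the usual completeness property \cite{ht}:

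\smallskip\noindent
(P1) \emph{Every identity $Z^\alpha E^0_\alpha=0$ with homogeneous coefficients extends to an identity $\hat Z^\alpha E_\alpha=0$, where $\hat Z-Z$ has higher degree.}
\smallskip

Now let $X=Z^\alpha E_\alpha$ be $O(n)$. If the lowest part of $Z$ has degree below $n-1$, it gives an identity among the $E^0_\alpha$. Subtracting its extension raises the degree of $Z$ and leaves $X$ unchanged. After finitely many steps $Z=O(n-1)$, and therefore:

\smallskip\noindent
(P2) \emph{If $X\in\cE(S)$ and $X=O(n)$, then $X_n\approx0$.}

\section{The general topologically massive model}

\subsection{The analysis of the free theory}

We need the conserved currents of the quadratic action in (\ref{S2}), with any number of derivatives. We find them by the descent method \cite{bbh}.

Let $\cB$ and $\cM$ be the spaces of linear local expressions in $B$ and in $\psi$, modulo the free equations. By polarization, an on-shell expression of degree $k$ in $B$ and $r$ in $\psi$ is an element of $\cB^{\otimes k}\otimes\cM^{\otimes r}$, symmetric in each group of factors. Let $\cU$ be the space of linear expressions in an unconstrained $\psi$, and $\cT$ that for $N$ unconstrained Wess-Zumino scalars $\theta^a$. There are exact sequences
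\begin{equation}\label{seq}
0\to\cB\to\cT\to\mathbb R^N\to0,\qquad 0\to\cU\xrightarrow{K}\cU\to\cM\to0 .
\end{equation}
The map $\cB\to\cT$ is the substitution $B=\partial\theta$. It is injective because only the totally symmetrized derivatives of $B$ survive on shell. The map to $\mathbb R^N$ keeps the undifferentiated $\theta$.

Let $\cX$ be any tensor product of the spaces $\cB$ and $\cM$. Integration by parts writes each element of $\cT\otimes\cX$ uniquely as a finite sum
\begin{equation}\label{parts}
\sum_l\partial_{\mu_1}\cdots\partial_{\mu_l}\big(\theta^a x_a^{\mu_1\dots\mu_l}\big),
\end{equation}
with symmetric coefficients $x\in\cX$. So $\cT\otimes\cX$ is a free module over the polynomials in the total derivatives $\partial_\mu$. The same holds for $\cU\otimes\cX$.

We first solve $K\chi=0$, where $\chi$ carries the indices of $\psi$. Define $\tilde K=1+\curl/m_a+\partial\,(\partial\,\cdot)/m_a^2$ on vectors and $\tilde K=-1$ on scalars. Since $\curl^2=\partial(\partial\,\cdot)-\Box$, we have $\tilde KK=K\tilde K=\Box+M^2$ on a species of mass $M$. Thus each component of $\chi$ is annihilated by some $\Box+M^2$. In a free module this forces $\chi=0$.

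Next let the components lie in $\cM^{\otimes s}$ with $s\geq2$. Consider the solutions $\tilde K\,ve^{-ipx}$, with $v$ constant and $p$ on the forward mass shell. If $u(\partial)\psi$ vanishes on all of them, then on each species $u\tilde K$ vanishes on the shell, so $u\tilde K=(\Box+M^2)w$ with $w$ polynomial. Hence $u=wK$, which is zero in $\cM$. It follows that elements of $\cM^{\otimes s}$ are determined by their values on these waves, which are polynomial in the momenta. The operator $\Box+M^2$ multiplies the values by $M^2-(p_1+\dots+p_s)^2$. This is a nonconstant analytic function on the connected product of the shells, so it is nonzero on a dense set. Again $\chi=0$.

Finally let $\chi$ be covariant and linear in $\psi$. On shell $\partial\cdot f^a=0$ and $\curl f^a=m_af^a$. The only scalars available are then the $\phi^i$, and the only vectors are $f^a$ and $\partial\phi^i$. The equation $K\chi=0$ excludes $\partial\phi^i$, whose curl vanishes, and it excludes mixing of different masses. In summary:

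\smallskip\noindent
(P3) \emph{$K\chi=0$ implies $\chi=0$ if the components of $\chi$ lie in $\cT\otimes\cX$, or in $\cM^{\otimes s}$ with $s\geq2$. Its covariant solutions in $\cM$ are $\chi=\rho\psi$, where the constant matrix $\rho$ mixes only vectors of equal $m_a$ and scalars of equal $M_i$.}
\smallskip

The antisymmetric matrices of this kind form a compact Lie algebra $\mathfrak k$. Their Noether currents are
\begin{equation}\label{j}
j^\mu[\rho]=\partial^\mu\phi^i(\rho\phi)^i+\frac{m_a}{2}\epsilon^{\mu\nu\lambda}f^a_\nu(\rho f_\lambda)^a,\qquad
\partial\cdot j[\rho]=-\rho\psi\cdot K\psi .
\end{equation}

Let $H^p(\cX)$ be the cohomology of $d$ on $p$-forms with coefficients in $\cX$. Then $H^2$ is the space of conserved currents modulo the trivial ones, $j\approx\curl y$. On the free modules $\cT\otimes\cX$ and $\cU\otimes\cX$, $d$ is the Koszul differential of the three $\partial_\mu$. Therefore $H^p=0$ there for $p\leq2$, and $H^3$ is the space of $l=0$ coefficients in (\ref{parts}). Tensoring (\ref{seq}) with $\cX$ and taking the long exact sequences, we get
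\begin{gather}
H^p(\cB\otimes\cX)\cong\mathbb R^N\otimes H^{p-1}(\cX)\qquad(p\leq2),\label{HB}\\
H^0(\cM\otimes\cX)=H^1(\cM\otimes\cX)=0,\qquad H^2(\cM\otimes\cX)\cong\{\chi:\ K\chi=0\}.\label{HM}
\end{gather}
In the last formula $\chi$ has components in $\cX$, and it corresponds to the current with divergence $\chi\cdot K\psi$.

By (\ref{HB}), the currents of bidegree $(k,r)$ are given by $(\mathbb R^N)^{\otimes k}\otimes H^{2-k}(\cM^{\otimes r})$. Assume $k+r\geq2$. This space vanishes for $k\geq3$. It vanishes for $k,r\geq1$ by (\ref{HM}), and for $k=0$, $r\geq3$ by (P3). Two cases remain.

For $(k,r)=(2,0)$ a basis is $B_1^a\wedge B_2^b$, where the subscripts label the factors. Symmetry in the factors selects coefficients antisymmetric in $a,b$. For $(k,r)=(0,2)$, by (P3), the covariant classes are the currents with divergence $\rho\psi_2\cdot K\psi_1-\psi_1\cdot\rho K\psi_2$. Exchanging the factors sends $\rho$ to $-\rho^T$, so symmetry selects $\rho\in\mathfrak k$. We conclude:

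\smallskip\noindent
(P4) \emph{Modulo trivial currents, every covariant conserved current that is $O(2)$ equals $\frac12b_{ab}\epsilon^{\mu\nu\lambda}B^a_\nu B^b_\lambda+j^\mu[\rho]$, with a unique antisymmetric $b$ and a unique $\rho\in\mathfrak k$. In particular, those of degree at least three are trivial.}
\smallskip

This determines the possible vertices. For $C_{abc}$ totally antisymmetric and $\rho_a\in\mathfrak k$, put
\begin{equation}
\Gamma[C,\rho]=\int\Big(\frac16C_{abc}\epsilon^{\mu\nu\lambda}B^a_\mu B^b_\nu B^c_\lambda+B^a\cdot j[\rho_a]\Big).
\end{equation}
Let $\Delta$ be an invariant functional of degree $n\geq3$ whose currents $\delta\Delta/\delta B^a$ are conserved on the free shell. Its part of degree $k\geq1$ in $B$ obeys $k\Delta^{(k)}=\int B^a\cdot\delta\Delta^{(k)}/\delta B^a$. A trivial current contributes $\int B\cdot\curl y\approx0$, and the currents of (P4) contribute some $\Gamma[C,\rho]$.

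Conversely, if $\Delta\approx0$, then $\Delta=\int(y_a\cdot\curl B^a+z\cdot K\psi)$. Its currents $\delta\Delta/\delta B^a\approx\curl y_a$ are trivial, and $\Delta|_{B=0}\approx0$. With the uniqueness in (P4), this gives:

\smallskip\noindent
(P5) \emph{If $\partial\cdot\delta\Delta/\delta B^a\approx0$, then $\Delta\approx\Gamma[C,\rho]+\Delta|_{B=0}$, and $\Gamma$ is absent for $n\geq4$. If $\Gamma[C,\rho]+V[\psi]\approx0$, then $C=0$, $\rho=0$ and $V\approx0$.}

\subsection{The normal form}

Set $C^a{}_{bc}=C_{abc}/m_a$, and for any pair $(C,\rho)$ define
\begin{equation}\label{std}
\hat\delta B^a=\partial\xi^a+C^a{}_{bc}B^b\xi^c,\qquad \hat\delta\psi=-\xi^a\rho_a\psi .
\end{equation}
For constant $\xi$ we write $\hat\delta=\xi^aR_a$. For any extended model $S$, define $\cN_a(S)$ by $\hat\delta S=\int\xi^a\cN_a(S)$. It belongs to $\cE(S)$, whether or not $\hat\delta$ is a symmetry. A term $S_n$ contributes $-\partial\cdot\delta S_n/\delta B^a$ to it in degree $n-1$, and a density for $R_aS_n$ in degree $n$.

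We begin with the cubic vertex. Applying (P2) to $\cN_a(S)$ for the pair $(0,0)$ gives $\partial\cdot\delta S_3/\delta B^a\approx0$. By (P5), after a redefinition,
\begin{equation}
S_3=\Gamma[C,\rho]+V_3[\psi].
\end{equation}
From now on we use this pair in (\ref{std}). By (\ref{j}),
\begin{equation}
\hat\delta_0S_3=\int\xi^a\big(\rho_a\psi\cdot K\psi-C_{abc}\curl B^b\cdot B^c\big)=-\hat\delta_1S_2 ,
\end{equation}
so $\cN_a(S)=O(3)$. By (P2) its cubic term is $\approx0$. On integration the contribution of $S_4$ drops out, and we find
\begin{equation}
R_eS_3=\Gamma[C',\rho']+R_eV_3\approx0,
\end{equation}
where
\begin{equation}
C'_{abc}=C_{dbc}C^d{}_{ae}+C_{adc}C^d{}_{be}+C_{abd}C^d{}_{ce},\qquad
\rho'_a=C^d{}_{ae}\rho_d-[\rho_a,\rho_e].
\end{equation}
By (P5) we have $C'=0$, $\rho'=0$ and $R_eV_3\approx0$. The first condition is the Jacobi identity. Thus $C$ defines a Lie bracket on $\mathbb R^N$ that preserves the metric $m_a\delta_{ab}$. The second says that $\rho$ is a representation of this Lie algebra in $\mathfrak k$. We call such a pair \emph{admissible}.

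Let $G$ be the closure of the group generated by the matrices $\exp(\xi^a\rho_a)$. It is compact and commutes with $K$. It acts on the finite-dimensional spaces of functionals of $\psi$ with given degree and boundedly many derivatives. If $R_aV_n\approx0$ for all $a$, then $G$ fixes the on-shell class of $V_n$. Hence $V_n$ agrees on shell with its average over $G$.

Among the $G$-invariant and Lorentz-invariant functionals of $\psi$ of degree $n$, fix a complement $\cV_n(\rho)$ to those that are $\approx0$. Fix also an invariant density for each of its elements. We call $V$ \emph{reduced} if $V_n\in\cV_n(\rho)$ for all $n$. We have just shown that $V_3$ can be taken reduced.

For an admissible pair and a reduced $V$, define
\begin{equation}\label{nf}
S[C,\rho,V]=\int\cs_C(B)+W\big|_{\partial\to D},\qquad
\cs_C(B)=\frac{m_a}{2}B^a\cdot\curl B^a+\frac16C_{abc}\epsilon^{\mu\nu\lambda}B^a_\mu B^b_\nu B^c_\lambda .
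\end{equation}
Here $D_\mu=\partial_\mu+B^a_\mu\rho_a$, and multiple covariant derivatives are symmetrized. This action is exactly invariant under (\ref{std}), and its cubic part is $\Gamma[C,\rho]+V_3$.

We now proceed by induction on $n\geq4$. Suppose that
\begin{equation}
S=S'+\Delta_n+O(n+1),\qquad S'=S[C,\rho,V_3+\dots+V_{n-1}].
\end{equation}
Since $\cN_a(S')=0$, we have $\cN_a(S)=-\partial\cdot\delta\Delta_n/\delta B^a+O(n)$. By (P2) and (P5), a redefinition replaces $\Delta_n$ by a functional $V_n[\psi]$. Then $\cN_a(S)=O(n)$. Applying (P2) again and integrating gives $R_aV_n\approx0$. A further redefinition therefore puts $V_n$ in $\cV_n(\rho)$.

Replacing $\partial$ by $D$ in $V_n$ changes only higher degrees, so the induction continues. The redefinitions at step $n$ differ from the identity by $O(n-1)$, and their composition is a local series. Hence $S$ is equivalent to an action (\ref{nf}).

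To prove uniqueness, let $S'\circ\Phi=S$ for two actions of the form (\ref{nf}) and a redefinition $\Phi$. In degree three, $S_3-S_3'\approx0$. By (P5) the two actions have the same $C$, $\rho$ and $V_3$. Suppose that $V$ and $V'$ agree below degree $n$, and write $\Phi=\mathrm{id}+X+O(k+1)$ with $X$ of degree $k\geq2$.

If $k<n-1$, the terms of degree $k+1$ give $X\cdot E^0=\partial\cdot j$ for some covariant $j$. This current is conserved and has degree at least three. By (P4), $j^\mu=(\curl y)^\mu+Z^{\mu\alpha}E^0_\alpha$, so that
\begin{equation}
X\cdot E^0-\partial_\mu\big(Z^{\mu\alpha}E^0_\alpha\big)=0 .
\end{equation}
We extend this identity by (P1) and integrate by parts. The result is $\int\hat X\cdot E_S=0$ with $\hat X=X+O(k+1)$, and $\hat X$ may be taken covariant. The formal flow $e^{-\hat X}$ is then a redefinition that preserves $S$. Replacing $\Phi$ by $\Phi\circ e^{-\hat X}$ raises $k$.

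We may therefore assume $k\geq n-1$. In degree $n$ we get $V_n-V_n'\approx0$, and so $V_n=V'_n$ because both are reduced. Together with the bijection of section II, this proves our first result.

\smallskip\noindent
{\bf Theorem 1.} \emph{The extension (\ref{ext}) of any gauge model is equivalent to exactly one action (\ref{nf}). Classes of gauge models correspond one-to-one to triples $(C,\rho,V)$ with $(C,\rho)$ admissible and $V$ reduced.}
\smallskip

The charge $\rho$ can be read directly from the zero-mode (\ref{zero}). In normal-form variables, $\delta$ and $\hat\delta$ are two symmetries with the same $\delta_0$. Hence $Y=(\delta_1-\hat\delta_1)\varphi$ obeys $\int Y\cdot E^0=0$ for arbitrary $\xi$. Varying with respect to $\psi$ gives $KY_\psi\approx0$. Since $Y_\psi$ is linear in the unconstrained $\xi$, (P3) gives $Y_\psi\approx0$. A redefinition with quadratic part $X_2$ changes $\delta_1$ by $\delta_0X_2$, which vanishes for constant $\xi$. In the original variables, therefore,
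\begin{equation}\label{read}
\delta_1\psi^{(1)}\approx-\xi^a\rho_a\psi^{(1)}\qquad\text{for constant }\xi .
\end{equation}

\subsection{The dual equivalent models}

Let $W$ be any SD model, and let $C$ be any Lie bracket preserving $m_a\delta_{ab}$. Then $W+\int\cs_C(B)$ is an extended model. Eliminating $h$, or equivalently $f$ at fixed $A$, gives the gauge model
\begin{equation}\label{IC}
I_C[A,\phi]=\operatorname*{stat}_f\Big(W[f,\phi]+\int\cs_C(A+f)\Big).
\end{equation}
Its field equations say that $A+f$ is flat and that $(f,\phi)$ solves the equations of $W$, where $f=f(A,\phi)$ is the stationary point. So $I_C$ is dual to $W$. By Theorem 1, different $C$ give inequivalent models.

We now show that there are no other duals. Let $I$ be dual to $W$ through $\Psi$. Adding elements of $\cE(S)$ to $\Psi$ preserves the property $E_W(\Psi)\in\cE(S)$. We add $h$ to the vector components and pass to the normal form $S=S[C,\rho,V']$. Then $\Psi=\psi+O(2)$.

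The series $E_W(\Psi)-\delta S/\delta\psi$ is $O(2)$ and lies in $\cE(S)$. Let $\chi(B,\psi)$ be the part of $\Psi$ that is bilinear in $B$ and $\psi$. By (P2),
\begin{equation}\label{chi}
K\chi\approx\frac{\delta}{\delta\psi}\int B^a\cdot j[\rho_a].
\end{equation}
Put $B=\partial\theta$. By (\ref{j}) the integral becomes $\int\theta^a\rho_a\psi\cdot K\psi$, so the right side of (\ref{chi}) is $\approx K(\theta^a\rho_a\psi)$. Now (P3) gives
\begin{equation}
\chi(\partial\theta,\psi)\approx\theta^a\rho_a\psi .
\end{equation}
The left side contains no undifferentiated $\theta$. Hence $\rho=0$, and $S=\int\cs_C(B)+W'[\psi]$ with $W'$ reduced.

It remains to compare $W'$ with $W$. Removing on-shell vanishing terms degree by degree, we may take $W$ reduced as well. Setting $B=0$, we have $E_W(\Psi)\in\cE(W')$ with $\Psi=\psi+\Psi_k+O(k+1)$ and $k\geq2$. Suppose that $W$ and $W'$ agree below degree $n$, and apply (P2) to $E_W(\Psi)-E_{W'}$.

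If $k<n-1$, we get $K\Psi_k\approx0$, and then $\Psi_k\approx0$ by (P3). So $\Psi_k$ is the lowest term of an element of $\cE(W')$, and subtracting that element from $\Psi$ raises $k$. Once $k\geq n-1$, we get
\begin{equation}
K\Psi_{n-1}+\frac{\delta(V_n-V'_n)}{\delta\psi}\approx0 .
\end{equation}
We contract with $\psi$ and integrate. The first term gives $\int\Psi_{n-1}\cdot K\psi\approx0$, and the second gives $n(V_n-V_n')$. Thus $V_n\approx V_n'$, and so $V_n=V_n'$. By induction $W=W'$, and hence $I\simeq I_C$. This proves our main result.

\smallskip\noindent
{\bf Theorem 2.} \emph{A gauge model is dual to some SD model if and only if $\rho=0$, that is, if and only if $\delta_1F^a\approx0$ and $\delta_1\phi^i\approx0$ for constant $\xi$. The SD model is then unique up to equivalence. Conversely, the gauge models dual to a given SD model are, up to equivalence, exactly the actions (\ref{IC}), one for each Lie bracket $C$ on $\mathbb R^N$ that preserves $m_a\delta_{ab}$.}
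\smallskip

For $N\leq2$ there is no nonzero $C_{abc}$, so the dual is unique whatever the interactions. For $N\geq3$ we may take $C_{abc}=\lambda\epsilon_{abc}$ on three of the indices, with any real $\lambda$, and there is a continuum of inequivalent duals. In this class of theories, the family suggested in \cite{source} exists exactly when $N\geq3$.

If $A$ transforms by the Yang-Mills law of a non-Abelian algebra, Eq.~(\ref{read}) shows that $\rho$ acts on the vectors by the adjoint representation. Hence \emph{YMCS theory is not dual to any SD model, and neither is any modification of it by gauge-invariant interactions.} This extends the conclusion of \cite{rw} from one SD model and one procedure to all SD models and all local maps. In the same way, the MCS theory minimally coupled to charged scalars has $\rho\neq0$, and so has no local SD partner.

Locality in each degree is essential here. The formal $1/m$ expansions that map YMCS to pure CS theory \cite{lemes} contain infinitely many derivatives at a fixed degree, and are not redefinitions in our sense.

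\section{The self-dual model minimally coupled to charged bosonic matter}

Let $\phi$ be a complex multiplet and $T_a$ the Hermitian generators of a compact group, with $t_{abc}$ proportional to its structure constants. We take $m_a=m$ and
\begin{equation}\label{model}
\mathcal L=\frac{m^2}{2}f^a\cdot f^a-\cs_t(f)+\big|(\partial+ief^aT_a)\phi\big|^2-M^2\phi^\dagger\phi .
\end{equation}
Expanding (\ref{IC}) in powers of $f$, we find, up to a total derivative,
\begin{equation}\label{master}
\mathcal L+\cs_C(A+f)=\mathcal L_{KG}+\cs_C(A)+f^a\cdot(\mathcal F_a-eJ_a)+\frac12f^a_\mu Q^{\mu\nu}_{ab}f^b_\nu
+\frac16(C-t)_{abc}\epsilon^{\mu\nu\lambda}f^a_\mu f^b_\nu f^c_\lambda ,
\end{equation}
where $\mathcal L_{KG}$ is the free scalar Lagrangian and
\begin{align}
\mathcal F^\mu_a&=mF^{a\mu}+\tfrac12C_{abc}\epsilon^{\mu\nu\lambda}A^b_\nu A^c_\lambda,\qquad
J^\mu_a=i\big(\phi^\dagger T_a\partial^\mu\phi-\partial^\mu\phi^\dagger T_a\phi\big),\nonumber\\
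Q^{\mu\nu}_{ab}&=\eta^{\mu\nu}\big(m^2\delta_{ab}+e^2\phi^\dagger\{T_a,T_b\}\phi\big)+C_{abc}\epsilon^{\mu\nu\lambda}A^c_\lambda .
\end{align}
No derivative of $f$ appears, and $Q$ is invertible at the vacuum. By the implicit function theorem, every $I_C$ has a Lagrangian that is analytic near the vacuum. So for these models each class of duals has a convergent representative.

For $C=t$ the cubic term cancels. Then $f=-Q^{-1}(\mathcal F-eJ)$, and the dual has the closed form
\begin{equation}\label{closed}
\tilde{\mathcal L}=\mathcal L_{KG}+\cs_t(A)-\frac12(\mathcal F-eJ)\cdot Q^{-1}(\mathcal F-eJ),
\end{equation}
valid for all couplings wherever $\det Q\neq0$. Its gauge symmetry is that of $B=A+f$,
\begin{equation}
\delta A^a=\partial\xi^a+t^a{}_{bc}(A^b+f^b)\xi^c,\qquad\delta\phi=0 .
\end{equation}
The term in $f$ makes $\rho$ vanish, since $\curl(A+f)\approx0$. This is how (\ref{closed}) avoids the conflict described in \cite{rw}. Pure vector constructions of this type go back to \cite{klrn,anco}, and we claim no novelty for them. What Theorem 2 adds is that (\ref{master}) exhausts the duals of (\ref{model}).

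For $U(1)$, with $\mu^2=m^2+2e^2\phi^*\phi$, Eq.~(\ref{closed}) becomes
\begin{equation}\label{u1}
\tilde{\mathcal L}=\mathcal L_{KG}-\frac{m^2}{4\mu^2}F_{\mu\nu}F^{\mu\nu}+\frac m2A\cdot F+\frac{em}{\mu^2}F\cdot J-\frac{e^2}{2\mu^2}J^2 .
\end{equation}
Up to $A\to-A$ this is the action of \cite{ainrw,source}, although in \cite{source} the factor $em$ is printed as $m^2$. By Theorem 2, \emph{every gauge model dual to the $U(1)$ theory is a redefinition of (\ref{u1})}. A different zero-mode either reproduces it or fails to give a dual. For instance, a zero-mode that also rotates the phase of $\phi$ has $\rho\neq0$ and fails.

We add an elementary observation on the quantum theory of (\ref{u1}), for which the equality of scalar correlators was left open in \cite{dm}. Take $M>0$ and a finite periodic Euclidean lattice of unit spacing, with commuting real antisymmetric difference operators $\partial_\mu$. Then $\curl$ is a real symmetric matrix, and we integrate $A$ over the orthogonal complement of its kernel. For every fixed $\phi$,
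\begin{equation}\label{lattice}
\int dA\,e^{-\sum\left[\frac{(mF-ieJ)^2}{2\mu^2}-\frac{im}{2}A\cdot F+\frac32\ln\mu^2\right]}
=c\int df\,e^{-\sum\left[\frac{\mu^2}{2}f^2+\frac{im}{2}f\cdot\curl f-ef\cdot J\right]},
\end{equation}
with $c\neq0$ independent of $\phi$ and $e$.

To see this, multiply the integrand on the right by $\exp\sum[\frac{im}{2}(A+f)\cdot\curl(A+f)-\varepsilon A^2]$ and integrate over both fields. Integrating first over $f$ gives a constant times the left side as $\varepsilon\to0^+$. Integrating first over $A$, each mode on which $\frac m2\curl$ has eigenvalue $\sigma\neq0$ gives $[\pi/(\varepsilon-i\sigma)]^{1/2}\exp[i\sigma\varepsilon f_\sigma^2/(\varepsilon-i\sigma)]$. This factor is uniformly bounded and tends to a nonzero constant. Dominated convergence in both orders proves (\ref{lattice}).

With this regulator, the extra term of \cite{dm} is therefore just the potential $\frac32\ln\mu^2$. Once it is included, all scalar correlators of the two theories agree for every $e$. We make no claim about the continuum limit.

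\section{Conclusions}

Earlier work produced duals of particular interacting self-dual models. We have classified all dual pairs with an MCS free limit and scalar matter. Every such gauge theory is a self-dual model coupled to CS fields, with a gauge algebra $C$ and a charge $\rho$ that are fixed by its cubic vertex. The charge is the only obstruction to duality, and the algebra is the only freedom in the choice of the dual. This makes the dual of the $U(1)$ bosonic model unique, gives all the duals of its non-Abelian extensions, and excludes every local self-dual description of YMCS theory.

Theorems 1 and 2 are classical statements about power series around the vacuum of Minkowski space. They do not cover other free limits, nonlocal maps or sectors with magnetic flux. In a quantum theory with compact gauge group, level quantization should select a discrete subset of the brackets $C$. Extending the classification to that setting remains open.

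\end{document}
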